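\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\hb}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{example}{\bf Example}

\title[Wick algebras without the braid condition]
{Stability and positivity of Wick algebras\\ with non-braided operator of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L35, 47A68, 81S05, 03D35}
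\keywords{Wick algebra, Fock representation, Cuntz--Toeplitz algebra, spectral factorization, undecidability}

\begin{document}

\begin{abstract}
We prove that the Fock representation of a Wick algebra generates the Cuntz--Toeplitz algebra whenever its operator of coefficients $T$ can be deformed to $0$ so that the Fock inner product stays uniformly positive and the products $T_1\cdots T_n$ tend to zero. No braid condition is assumed. A similar theorem holds for the enveloping $C^*$-algebra, and it covers all $T$ with $-\alpha\le T\le\beta$, $\alpha+\beta<1$. This bound is optimal. For $\alpha,\beta>0$ and $\alpha+\beta>1$, the positivity of the Fock inner product is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Two questions have guided the study of the Wick algebras $W(T)$ introduced in \cite{JSW95}. For which operators of coefficients $T$ is the Fock inner product positive? And for which $T$ do the relations define the same $C^*$-algebra as for $T=0$, namely the Cuntz--Toeplitz algebra $\cE_d$?

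Positivity is known for $\|T\|\le1/2$ and for $T\ge0$ (see \cite{JSW95}), and for braided contractions (see \cite{BS}). In the last case J{\o}rgensen, Proskurin and Samo\u{\i}lenko \cite{JPS} showed that the kernel of the Fock inner product is generated in degree two. Stability of the enveloping $C^*$-algebra was proved by J{\o}rgensen, Schmitt and Werner \cite{JSW94,JSW95} for $\|T\|<\sqrt2-1$. For the Fock representation of the $q$-CCR, Dykema and Nica \cite{DN} reached $|q|<0.44$. Kennedy and Nica \cite{KN} proved exactness for $|q|<1$, and Kuzmin \cite{Ku} proved the isomorphism with $\cE_d$ for $|q|<1$. The last two papers use right creation operators that commute with the Fock representation modulo compact operators, which is a feature of braided $T$. For general $T$ we know of no improvement of the bound $\sqrt2-1$.

In this article $T$ is not assumed to be braided, and its norm may be large. We show that stability is a consequence of positivity. Deform $T$ from $0$, keeping $\|T_1\cdots T_n\|\to0$. Then the $C^*$-algebra of the Fock representation stays isomorphic to $\cE_d$ as long as the Fock inner product stays uniformly positive (Theorem~\ref{thm:fock}). The enveloping $C^*$-algebra stays isomorphic to $\cE_d$ as long as the matrix $(a_i^*a_j)$ stays invertible in it (Theorem~\ref{thm:univ}).

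For the class of all $T$ with $-\alpha\le T\le\beta$, where $\alpha,\beta>0$, this leads to a sharp transition. If $\alpha+\beta<1$, the enveloping $C^*$-algebra is always $\cE_d$, and its Fock representation is faithful. If $\alpha+\beta=1$, stability can fail. If $\alpha+\beta>1$, no algorithm decides whether the Fock inner product is positive, whether its kernel is zero, or whether $W(T)$ has any non-zero $*$-representation (Theorem~\ref{thm:undec}). In terms of the norm, the transition is at $\|T\|=1/2$.

The main tool is a Schwarz lemma for holomorphic families of operators that are similar to selfadjoint ones on a real interval (Proposition~\ref{p:schwarz}). It replaces the contraction estimate of \cite{JSW94}. Its proof uses spectral factorization, as in complex interpolation theory (see \cite{CS}). The last part of the proof of Theorem~\ref{thm:fock}, which passes from a UHF fixed-point algebra to the Cuntz algebra, follows the scheme of \cite{Ku}.

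In sec.~\ref{S1} we write the Wick relations as a recursion. In sec.~\ref{S2} we prove that this recursion forgets its initial value up to unitary equivalence, and deduce the two stability theorems. Sec.~\ref{S3} treats the positivity problem, and sec.~\ref{S4} contains corollaries and examples.

\section{Preliminaries}\label{S1}

The basic facts on Wick algebras used below can be found in \cite{JSW95} and \cite{JPS}.
\medskip

\noindent
{\bf 1.} Let $\hb=\mathbb{C}^d$, $d\ge2$, with standard basis $(e_i)$, and let $T$ be a selfadjoint operator on $\hb\otimes\hb$. The Wick algebra $W(T)$ is the unital $*$-algebra with generators $a_1,\dots,a_d$ and relations
\[
a_i^*a_j=\delta_{ij}1+\sum_{k,l}T_{ij}^{kl}a_la_k^*,\qquad
T_{ij}^{kl}=\langle e_i\otimes e_l,\,T\,e_j\otimes e_k\rangle .
\]
It has a basis of Wick ordered monomials $a_{i_1}\cdots a_{i_m}a_{j_1}^*\cdots a_{j_k}^*$. Let $T_i$ be $T$ acting in the factors $i,i+1$ of $\hb^{\otimes n}$, and put
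\[
R_n=1+T_1+T_1T_2+\dots+T_1\cdots T_{n-1},\qquad
P_0=1,\quad P_n=(1\otimes P_{n-1})R_n .
\]
The $P_n$ are selfadjoint, and the Fock inner product on $\hb^{\otimes n}$ is $\langle\xi,P_n\eta\rangle$. In the Fock representation $\lambda_0$ the generator $a_i$ acts by $\xi\mapsto e_i\otimes\xi$. For $T=0$ these operators are the isometries generating $\cE_d$. The quotient of $\cE_d$ by the compact operators is the Cuntz algebra $\cO_d$.

For a unital $C^*$-algebra $\cA$ put $\cA_n=B(\hb^{\otimes n})\otimes\cA$. For a square or rectangular matrix $Z$ over $\cA$ write $\sigma(Z)=1_\hb\otimes Z$. Operators on $\hb^{\otimes k}$ act in the first $k$ factors, so $T$ commutes with every $\sigma^2(Z)$. For the row $A=(a_1,\dots,a_d)$ the relations become
\begin{equation}\label{rel}
A^*A=1+\sigma(A)\,T\,\sigma(A)^* .
\end{equation}
A row over a $C^*$-algebra that satisfies (\ref{rel}) will be called a \emph{solution}. The row of all monomials $a_{i_1}\cdots a_{i_n}$ is $A^{(n)}=A\,\sigma(A)\cdots\sigma^{n-1}(A)$.

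\begin{definition}
The operator $T$ is damped if $\|T_1T_2\cdots T_m\|<1$ for some $m$. The set of damped selfadjoint operators is denoted by $\fD$.
\end{definition}

The set $\fD$ is open, is star-shaped about $0$, and contains all $T$ with $\|T\|<1$. The norms $\|T_1\cdots T_n\|$ are submultiplicative in $n$. Hence for every compact set $\fK\subset\fD$ there are constants $0<c\le1$, $0<\kappa<1$ and $C\ge1$ such that
\begin{equation}\label{decay}
\|T_1\cdots T_n\|\le C\kappa^n,\qquad n\ge0,
\end{equation}
for all $T$, selfadjoint or not, within distance $c$ of $\fK$. We put $M=C/(1-\kappa)$, so that $\|R_n\|\le M$.
\medskip

\noindent
{\bf 2.} For $X\in\cA_1$ define elements of $\cA_n$ by
\begin{align*}
R_1[X]&=X, & R_{n+1}[X]&=1+T\sigma(R_n[X]),\\
P_0[X]&=1, & P_n[X]&=\sigma(P_{n-1}[X])\,R_n[X].
\end{align*}
Then $R_n[1]=R_n$ and $P_n[1]=P_n$. Under (\ref{decay}) we have
\begin{equation}\label{Rn}
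R_{n+1}[X]=R_n+T_1\cdots T_n\,\sigma^n(X),\qquad
\|R_{n+1}[X]\|\le M+C\kappa^n\|X\|.
\end{equation}
For positive $X\in\cA_n$, $n\ge1$, put
\[
\Phi_T(X)=1+\sigma(X^{1/2})\,T\,\sigma(X^{1/2})\in\cA_{n+1}.
\]
If $u$ is a unitary matrix over $\cA$, possibly rectangular, then
\begin{equation}\label{cov}
\Phi_T\bigl(\sigma(u)X\sigma(u)^*\bigr)=\sigma^2(u)\,\Phi_T(X)\,\sigma^2(u)^* .
\end{equation}
The \emph{orbit} of a selfadjoint $X\in\cA_1$ is the sequence $X_1=X$, $X_{n+1}=\Phi_T(X_n)$, continued as long as $X_n$ is positive and invertible. We also put $B_0=1$ and $B_n=X_n^{1/2}\sigma(B_{n-1})$.

\begin{proposition}\label{p:orbit}
If $X_1,\dots,X_{n-1}$ are positive and invertible, then $P_{n-1}[X]=B_{n-1}^*B_{n-1}$, and
\[
X_n=\sigma(B_{n-1})\,R_n[X]\,\sigma(B_{n-1})^{-1},\qquad
P_n[X]=\sigma(B_{n-1})^*X_n\,\sigma(B_{n-1}).
\]
\end{proposition}
\begin{proof}
For $n=1$ this is clear. Assume it for $n$, and let $X_n$ be positive and invertible. The last formula gives $P_n[X]=B_n^*B_n$. Since $\sigma^2(B_{n-1})$ commutes with $T$,
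\[
\sigma(B_n)\bigl(1+T\sigma(R_n[X])\bigr)\sigma(B_n)^{-1}
=1+\sigma(X_n^{1/2})\,T\,\sigma(X_n)\,\sigma(X_n^{-1/2})=X_{n+1}.
\]
The formula for $P_{n+1}[X]$ follows from its definition.
\end{proof}

The orbit of $X=1$, with $\cA=\mathbb{C}$, is denoted by $Y_n=Y_n(T)\in B(\hb^{\otimes n})$. It is similar to $R_n$, so $\|Y_n\|\le M$.

\begin{definition}
A damped operator $T$ is uniformly positive if there is $\delta>0$ such that $P_n\ge\delta\,(1\otimes P_{n-1})$ for all $n\ge1$. The set of such $T$ is denoted by $\fP$, and its connected component containing $0$ by $\fP_0$.
\end{definition}

By Proposition~\ref{p:orbit} the inequalities say that $Y_n\ge\delta$ for all $n$. Equivalently, all eigenvalues of all $R_n$ lie in $[\delta,\infty)$.

Let $T\in\fP$. As in \cite{DN}, the maps $B_n$ identify the Fock space of $T$ unitarily with the full Fock space $\bigoplus_{n\ge0}\hb^{\otimes n}$. Since $B_n\sigma(B_{n-1})^{-1}=Y_n^{1/2}$, the Fock representation becomes
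\begin{equation}\label{fock}
A=S\,Y^{1/2},\qquad Y=\bigoplus_{n\ge1}Y_n ,
\end{equation}
where $S$ is the row of standard generators of $\cE_d$. Let $\cF(T)$ be the $C^*$-algebra that it generates. As $Y=A^*A$ is invertible, $\cF(T)$ contains the entries of $S$, and hence the compact operators.
\medskip

\noindent
{\bf 3.} The operators $R_n$ also control the other bounded representations.

\begin{proposition}\label{p:spec}
Let $T\in\fD$ and $\lambda\in\mathbb{R}$, and suppose that the operators $R_n-\lambda$ have uniformly bounded inverses. Then $A^*A-\lambda$ is invertible for every solution $A$. In particular $\|A^*A\|\le M$.
\end{proposition}
\begin{proof}
Put $X=A^*A$. From (\ref{rel}) we get $X\sigma(A)=\sigma(A)(1+T\sigma(X))$, and by induction $X\sigma(A^{(n)})=\sigma(A^{(n)})R_{n+1}[X]$.

If $\lambda$ is in the spectrum of $X$, then in a suitable representation $X\xi=\lambda\xi$ with $\xi\ne0$. The vectors $\xi_n=\sigma(A^{(n)})^*\xi$ satisfy $R_{n+1}[X]^*\xi_n=\lambda\xi_n$. By (\ref{Rn}) and (\ref{decay}), $R_{n+1}[X]-\lambda$ is invertible for large $n$, and then $\xi_n=0$.

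Take the largest $n\ge0$ with $\xi_n\ne0$. The operator $\sigma^{n+1}(A)^*$ annihilates $\xi_n$ and commutes with $T_n\cdots T_1$. By (\ref{rel}), $\sigma^n(X)$ therefore fixes $T_n\cdots T_1\xi_n$. Thus $R_{n+1}^*\xi_n=R_{n+1}[X]^*\xi_n=\lambda\xi_n$, a contradiction. The last assertion is the case $\lambda>M$.
\end{proof}

So for damped $T$ the enveloping $C^*$-algebra $\cW(T)$ of $W(T)$ exists, although it may be zero.

\begin{definition}
A damped operator $T$ is nondegenerate if $A^*A$ is invertible for every solution $A$. The set of such $T$ is denoted by $\fN$, and its connected component containing $0$ by $\fN_0$.
\end{definition}

The set $\fN$ is open, and on each compact subset of $\fN$ all solutions satisfy $A^*A\ge\delta$ with a common $\delta>0$. Indeed, let $T^{(k)}\to T$, and let $A_k$ be solutions for $T^{(k)}$ over algebras $\cA^{(k)}$, with $\min\operatorname{spec}A_k^*A_k\to0$. They are uniformly bounded by Proposition~\ref{p:spec}. So they define a solution $A$ for $T$ over $\prod\cA^{(k)}/\bigoplus\cA^{(k)}$, and $A^*A$ is not invertible.

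\section{The structure of $\cF(T)$ and $\cW(T)$}\label{S2}

We study orbits up to unitaries that do not act on the first tensor factor. For $X,X'\in\cA_n$ put
\[
\dist(X,X')=\inf\bigl\{\|X-\sigma(u)X'\sigma(u)^*\|:\ u\in\cA_{n-1}\text{ unitary}\bigr\}.
\]
This is a pseudometric. It is complete: from a Cauchy sequence choose a subsequence with summable consecutive distances, and conjugate its terms one after another.
\medskip

\noindent
{\bf 1.} We use the following factorization theorem (see \cite{De}, \cite{RR}). Let $V$ be a measurable function on the unit circle whose values are positive operators on a separable Hilbert space, with $V$ and $V^{-1}$ bounded. Then $V=G^*G$ almost everywhere, where $G$ and $G^{-1}$ are bounded and holomorphic in the disc. We normalize $G$ by $G(0)>0$.

Suppose that $V$ is a finite sum of bounded scalar functions multiplied by elements of a unital $C^*$-algebra $\cA$. Then $G$ takes values in $\cA$ inside the disc. To see this, note that the Toeplitz operator with symbol $V$ belongs to $B(H^2)\otimes\cA$, and hence so does its inverse. The first column of the inverse consists of the Taylor coefficients of $G(\zeta)^{-1}G(0)^{-1}$. So this function is $\cA$-valued, and taking $\zeta=0$ shows that $G(0)\in\cA$.

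\begin{proposition}\label{p:schwarz}
Let $R(z)\in\cA_1$ and $Q(z)\in\cA$ be polynomials in $z$. Suppose that for $x\in[0,1]$ the element $Q(x)$ is positive and invertible, and
\[
Z(x)=\sigma(Q(x)^{1/2})\,R(x)\,\sigma(Q(x)^{-1/2})
\]
is selfadjoint. If $\rho>1$ and $\|R(z)\|\le L$ for $|z|\le\rho$, then
\[
\dist\bigl(Z(x),Z(x')\bigr)\le\frac{\pi L}{\log\rho},\qquad x,x'\in[0,1].
\]
\end{proposition}

The point is that the bound does not depend on $Q$.

\begin{proof}
We may assume that $\cA$ is separable and acts on a separable Hilbert space. Put $h=\log\rho$ and $z(\theta)=(1-\cos\theta)/2$. Then $z(\mathbb{R})=z([0,\pi])=[0,1]$, and $|z(\theta)|\le\rho$ for $|\operatorname{Im}\theta|\le h$.

Transfer the factorization theorem conformally to the strip $0<\operatorname{Im}\theta<h$. We get a bounded holomorphic $\cA$-valued function $G$, with bounded inverse, such that almost everywhere
\[
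G^*G=Q(z(\theta))\ \text{ on }\mathbb{R},\qquad G^*G=1\ \text{ on }\mathbb{R}+ih .
\]
The function $(G(\bar\theta)^*)^{-1}Q(z(\theta))$ is bounded and holomorphic for $-h<\operatorname{Im}\theta<0$, and has the same boundary values on $\mathbb{R}$ as $G$. So it continues $G$ holomorphically across $\mathbb{R}$. In particular, $u_\theta=G(\theta)Q(z(\theta))^{-1/2}$ is a unitary element of $\cA$ for every real $\theta$.

Consider the bounded holomorphic function
\[
F(\theta)=\sigma(G(\theta))\,R(z(\theta))\,\sigma(G(\theta))^{-1},\qquad 0<\operatorname{Im}\theta<h .
\]
On the upper boundary $G$ is unitary, so $\|F\|\le L$ there almost everywhere. For real $\theta$ the element $F(\theta)=\sigma(u_\theta)Z(z(\theta))\sigma(u_\theta)^*$ is selfadjoint. The formula $F(\bar\theta)=F(\theta)^*$ therefore extends $F$ to a bounded holomorphic function on $|\operatorname{Im}\theta|<h$, whose boundary values have norm at most $L$. By the maximum principle $\|F\|\le L$ in the whole strip. Cauchy's estimate gives $\|F'\|\le L/h$ on $\mathbb{R}$, and we integrate over a subinterval of $[0,\pi]$.
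\end{proof}

\noindent
{\bf 2.} We apply this to orbits. Fix a compact set $\fK\subset\fD$ with constants $c,\kappa,C,M$, and put
\[
L=M+C(M+1),\qquad r(\delta)=c\,e^{-2\pi L/\delta}.
\]

\begin{proposition}\label{p:unif}
Let $T\in\fK$. Let $X\in\cA_1$ be selfadjoint, with $\|X\|\le M$ and $X_n\ge\delta>0$ for all $n$. Let $T'$ and $X'\in\cA_1$ be selfadjoint, with
\[
\|T-T'\|<\varepsilon,\qquad \dist(X,X')<\varepsilon,\qquad \varepsilon\le r(\delta).
\]
Then the orbit of $X'$ under $\Phi_{T'}$ satisfies $X_n'\ge\delta/2$ for all $n$, and
\begin{equation}\label{equi}
\dist(X_n,X_n')\le\frac{\pi L}{\log(c/\varepsilon)} .
\end{equation}
If $T'=T$, then also
\begin{equation}\label{forget}
\dist(X_{n+1},X_{n+1}')\le\frac{\pi L}{n\log(1/\kappa)},\qquad n\ge1 .
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{cov}) we may assume $\|X-X'\|<\varepsilon$. Put $T(z)=T+z(T'-T)$ and $X(z)=X+z(X'-X)$. Let $R_n(z)$ and $P_n(z)$ be the polynomials $R_n[X(z)]$ and $P_n[X(z)]$, formed with $T(z)$. For $|z|\le c/\varepsilon$ the operator $T(z)$ satisfies (\ref{decay}), and $\|X(z)\|\le M+1$. So $\|R_n(z)\|\le L$ by (\ref{Rn}).

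For $x\in[0,1]$ let $X_n(x)$ be the orbit of $X(x)$ under $\Phi_{T(x)}$. Suppose that $X_k(x)\ge\delta/2$ for all $k<n$ and all $x\in[0,1]$. By Proposition~\ref{p:orbit}, $P_{n-1}(x)$ is positive and invertible, and $B_{n-1}=vP_{n-1}(x)^{1/2}$ with $v\in\cA_{n-1}$ unitary. Hence
\[
X_n(x)=\sigma(v)\,\sigma(P_{n-1}(x)^{1/2})\,R_n(x)\,\sigma(P_{n-1}(x)^{-1/2})\,\sigma(v)^* .
\]
Proposition~\ref{p:schwarz}, applied over the algebra $\cA_{n-1}$, gives
\[
\dist(X_n(x),X_n(0))\le\frac{\pi L}{\log(c/\varepsilon)}\le\frac{\delta}{2}.
\]
Thus $X_n(x)\ge\delta/2$, and induction on $n$ proves the first part.

If $T'=T$, then $R_{n+1}(z)=R_{n+1}[X]+z\,T_1\cdots T_n\,\sigma^n(X'-X)$. This has norm at most $L$ in the larger disc $|z|\le\kappa^{-n}c/\varepsilon$, and (\ref{forget}) follows in the same way.
\end{proof}

Taking $X=X'=1$, we see that $\fP$ is open, and that $\delta$ can be chosen uniformly on its compact subsets. Moreover $\sup_n\dist(Y_n(T),Y_n(T'))\to0$ as $T'\to T\in\fP$.

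\begin{proposition}\label{p:cauchy}
For $T\in\fP$ put
\[
e(T)=\limsup_{n\to\infty}\ \sup_{N\ge n}\ \dist(Y_N,\,Y_n\otimes1),
\]
where the distance is taken in $B(\hb^{\otimes N})$. Then $e(T)=0$ for $T\in\fP_0$.
\end{proposition}
\begin{proof}
The function $e$ is continuous on $\fP$ by the preceding observation, and $e(0)=0$. Let $\fK\subset\fP$ be a compact neighbourhood of a point, with $Y_n\ge\delta$ on $\fK$. Suppose that $T\in\fK$ and $e(T)<r(\delta)$. For some $n$ we then have $\dist(Y_N,Y_n\otimes1)<r(\delta)$ for all $N\ge n$. Apply (\ref{forget}) with $X=Y_N$ and $X'=Y_n\otimes1$. It shows that $\dist(Y_{N+k},Y_{n+k}\otimes1)\to0$ as $k\to\infty$, uniformly in $N$. So $e(T)=0$. Hence the zero set of $e$ is open and closed in $\fP$.
\end{proof}

\noindent
{\bf 3.} By a \emph{Cuntz pair} $(\cA,S)$ we mean a unital $C^*$-subalgebra $\cA$ of some $C^*$-algebra, together with a unitary row $S=(s_1,\dots,s_d)$ over the larger algebra, such that $S\cA_1S^*=\cA$. The maps
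\[
j_n\colon\cA_n\to\cA_1,\qquad j_n(Z)=\sigma(S^{(n-1)})\,Z\,\sigma(S^{(n-1)})^*,
\]
are isomorphisms preserving $\dist$. For $Z\in B(\hb^{\otimes n})$ and $N\ge n$ we have $j_N(Z\otimes1)=j_n(Z)$.

Put $\Psi_T=j_2\circ\Phi_T$. By (\ref{cov}), this map is continuous with respect to $\dist$, and $\Psi_T^{\,n-1}(X)=j_n(X_n)$. We call $X\in\cA_1$ \emph{stationary} for $T$ if it is positive and invertible and $\dist(X,\Psi_T(X))=0$. Then all $X_n$ have the same spectrum as $X$. For $T\in\fK$, Proposition~\ref{p:orbit} and (\ref{Rn}) give $\|X\|\le M+C\kappa^n\|X\|$ for all $n$, so $\|X\|\le M$.

For $T\in\fP_0$ the sequence $\Psi_T^{\,n-1}(1)=j_n(Y_n)$ is Cauchy, by Proposition~\ref{p:cauchy}. Choose a limit $Y_\infty(T)\in\cA_1$. It is stationary, it has the same lower bound $\delta$ as the $Y_n$, and it depends continuously on $T$ with respect to $\dist$.

\begin{proposition}\label{p:stat}
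Let $T,T'\in\fK$, and let $X\ge\delta$ be stationary for $T$.
\begin{enumerate}
\item If $X'$ is stationary for $T$ and $\dist(X,X')<r(\delta)$, then $\dist(X,X')=0$.
\item Let $\eta>0$. If $\|T-T'\|$ is less than a constant depending only on $\fK$, $\delta$ and $\eta$, then there is an element $X'$, stationary for $T'$, with $\dist(X,X')\le\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
In the first case $\dist(X,X')=\dist(X_n,X_n')$, which tends to zero by (\ref{forget}).

In the second case we may assume $\eta<r(\delta/2)$. Put $Z_k=\Psi_{T'}^{\,k}(X)$. By (\ref{equi}), if $\|T-T'\|$ is small enough, then $Z_k\ge\delta/2$ and $\dist(Z_k,X)\le\eta$ for all $k$. Now apply (\ref{forget}) to $T'$ and the pair $X,Z_k$. It shows that $\dist(Z_n,Z_{n+k})\to0$ as $n\to\infty$, uniformly in $k$. A limit of $(Z_n)$ is the required element.
\end{proof}

\begin{proposition}\label{p:ident}
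Let $T(s)$, $0\le s\le1$, be a path in $\fP_0$ from $0$ to $T$. Let $(\cA,S)$ be a Cuntz pair, and let $X\in\cA_1$ be stationary for $T$. Assume one of the following conditions.
\begin{enumerate}
\item[(a)] The elements of $\cA_1$ that are stationary for some $T(s)$ have a common positive lower bound.
\item[(b)] There is a Cuntz pair $(\widetilde{\cA},S)$ with $\widetilde{\cA}\supset\cA$, such that $X$ and $Y_\infty(T)$ are at distance zero over $\widetilde{\cA}$.
\end{enumerate}
Then $\dist(X,Y_\infty(T))=0$ over $\cA$.
\end{proposition}
\begin{proof}
Let $\fK$ be the range of the path. Choose $\delta$ so that $Y_n\ge\delta$ on $\fK$, and in case (a) so that it is also a lower bound as in (a). Put $r=r(\delta)$. Take a partition $0=s_0<\dots<s_l=1$ so fine that consecutive elements $Y^k=Y_\infty(T(s_k))$ are at distance less than $r/3$, and that Proposition~\ref{p:stat}(2) applies to consecutive operators $T(s_k)$ with $\eta=r/3$.

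We construct elements $X^k\ge\delta$ of $\cA_1$, stationary for $T(s_k)$, starting from $X^l=X$. Given $X^k$, Proposition~\ref{p:stat}(2) provides $X^{k-1}$ with $\dist(X^k,X^{k-1})\le r/3$. In case (a) we have $X^{k-1}\ge\delta$ by assumption. In case (b) suppose, by induction, that $X^k$ and $Y^k$ are at distance zero over $\widetilde{\cA}$. Then $X^{k-1}$ and $Y^{k-1}$ are at distance less than $r$ over $\widetilde{\cA}$. By Proposition~\ref{p:stat}(1) that distance is zero, so again $X^{k-1}\ge\delta$.

The only stationary element for $T(0)=0$ is $1$, so $X^0=Y^0$. We now go back up the path, working over $\cA$. If $\dist(X^{k-1},Y^{k-1})=0$, then $\dist(X^k,Y^k)<r$, and this distance is zero by Proposition~\ref{p:stat}(1).
\end{proof}

Suppose finally that $A$ is an invertible solution. Put $X=A^*A$, and let $S=AX^{-1/2}$, a unitary row. Then (\ref{rel}) says that $X=\Psi_T(X)$. Hence $X=j_n(X_n)$, and induction on $n$ gives
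\begin{equation}\label{An}
A^{(n)}=S^{(n)}B_n ,
\end{equation}
where $B_n$ is formed from the orbit of $X$.
\medskip

\noindent
{\bf 4.} We can now prove the main results.

\begin{theorem}\label{thm:fock}
The set $\fP$ of uniformly positive operators is open. For every $T$ in its connected component $\fP_0$, the $C^*$-algebra $\cF(T)$ of the Fock representation is isomorphic to the Cuntz--Toeplitz algebra $\cE_d$.
\end{theorem}
\begin{proof}
Openness was shown after Proposition~\ref{p:unif}. Let $T\in\fP_0$, and let $\cO$ be the image of $\cF(T)$ in the Calkin algebra. In the first two steps $A$, $S$ and $X$ denote the images of the operators $A$, $S$ and $Y$ in (\ref{fock}). Thus $A$ is an invertible solution. Let $\cA\subset\cO$ be the fixed-point algebra of the circle action $a_i\mapsto\zeta a_i$. It is the closed span of the elements $A^{(k)}bA^{(k)*}$ with $b\in B(\hb^{\otimes k})$, $k\ge0$. Then $(\cA,S)$ is a Cuntz pair, and $X\in\cA_1$ is stationary.
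\medskip

\noindent
\textbf{The algebra $\cA$ is UHF of type $d^\infty$.}
Let $\widetilde{\cA}\supset\cA$ be the image of $\prod_NB(\hb^{\otimes N})$ in the Calkin algebra. Then $(\widetilde{\cA},S)$ is a Cuntz pair, and $j_n(Y_n)$ is the image of $\bigoplus_{N\ge n}Y_n\otimes1$. By Proposition~\ref{p:cauchy}, $j_n(Y_n)$ converges to $X$ over $\widetilde{\cA}$. So condition (b) of Proposition~\ref{p:ident} holds, and
\begin{equation}\label{approx}
\dist\bigl(X,j_n(Y_n)\bigr)\to0\quad\text{over }\cA .
\end{equation}
The entries of $j_n(Y_n)$ lie in a unital subalgebra of $\cA$ isomorphic to $B(\hb^{\otimes(n-1)})$. Let $\cC$ be the unital $C^*$-algebra generated by the entries of $X$. By (\ref{approx}), every finite subset of $\cC$ can be approximated arbitrarily well from a unital matrix subalgebra of $\cA$ whose order is a power of $d$. The same is then true for the algebras
\[
\cC^k=S^{(k)}\bigl(B(\hb^{\otimes k})\otimes\cC\bigr)S^{(k)*}\subset\cA .
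\]
Since $X=\Psi_T(X)$, we have $\cC\subset\cC^1$, and so $\cC^k\subset\cC^{k+1}$. By (\ref{An}), $A^{(k)}bA^{(k)*}\in\cC^k$. So the union of the $\cC^k$ is dense in $\cA$. By Glimm's local characterization \cite{Gl}, $\cA$ is UHF. It contains unital matrix subalgebras of every order $d^k$, and is approximated by such subalgebras, so its type is $d^\infty$.
\medskip

\noindent
\textbf{The algebra $\cO$ is isomorphic to $\cO_d$.}
Since $s_i=(s_is_1^*)s_1$ and $A=SX^{1/2}$, the algebra $\cO$ is generated by $\cA$ and the isometry $s_1$. The endomorphism $x\mapsto s_1xs_1^*$ maps $\cA$ onto a corner given by a projection of trace $1/d$. The crossed product of a UHF algebra by an endomorphism onto a proper corner is simple and purely infinite (see \cite{Ro}). So it coincides with its non-zero quotient $\cO$. It is stably isomorphic to the crossed product of an AF algebra by $\mathbb{Z}$, so it is nuclear and satisfies the UCT. The Pimsner--Voiculescu sequence gives
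\[
K_1(\cO)=0,\qquad K_0(\cO)=\mathbb{Z}[1/d]\big/(1-d^{-1})\mathbb{Z}[1/d]=\mathbb{Z}/(d-1)\mathbb{Z},
\]
with the unit as a generator. By the Kirchberg--Phillips theorem \cite{Ph}, $\cO\cong\cO_d$.
\medskip

\noindent
\textbf{The extension.}
Let $t_1,\dots,t_d$ be Cuntz isometries generating $\cO$. The unitary group of $\cO_d$ is connected (see \cite{Cu}), so the unitary $\sum t_is_i^*$ lifts to a unitary $U\in\cF(T)$. From now on $s_i$ denotes the generator of $\cE_d$ itself. The isometries $v_i=Us_i$ have orthogonal ranges, and $1-\sum v_iv_i^*$ has rank one. Together with the compact operators they generate $\cF(T)$.

By the Wold decomposition, the representation $s_i\mapsto v_i$ of $\cE_d$ is the direct sum of the identity representation and a representation that vanishes on the compact operators. By Voiculescu's theorem \cite{Vo} there is a unitary $U'$ such that all $U'v_iU'^*-s_i$ are compact. Hence $U'\cF(T)U'^*=\cE_d$.
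\end{proof}

\begin{theorem}\label{thm:univ}
We have $\fN_0\subset\fP_0$. For every $T\in\fN_0$ the Fock representation of the enveloping $C^*$-algebra $\cW(T)$ is faithful, and $\cW(T)\cong\cE_d$.
\end{theorem}
\begin{proof}
Join $0$ to $T$ by a path $T(s)$ in $\fN$, and choose $\delta>0$ such that $A^*A\ge\delta$ for all solutions along the path. The set of $s$ with $T(s)\in\fP$ is open and contains $0$. For such $s$ the Fock representation is a solution, so $P_n\ge\delta(1\otimes P_{n-1})$ for all $n$. These inequalities are closed conditions on $s$. Hence the whole path lies in $\fP_0$.

Let $\pi$ be an irreducible representation of $\cW(T)$ on a Hilbert space $\cK$, and put $A=(\pi(a_i))$. If $\ker A^*\ne0$, then $\pi$ has a vacuum vector and is the Fock representation. Otherwise $A$ is invertible. Put $X=A^*A$ and $S=AX^{-1/2}$, and consider the Cuntz pair $(B(\cK),S)$.

Condition (a) of Proposition~\ref{p:ident} holds for this pair. Indeed, let $Z$ be stationary for $T(s)$, and choose unitaries $u_k$ with $\sigma(u_k)\Psi_{T(s)}(Z)\sigma(u_k)^*\to Z$. The rows $A_k=u_kSZ^{1/2}$ satisfy $A_k^*A_k=Z$ and
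\[
1+\sigma(A_k)T(s)\sigma(A_k)^*=\sigma(u_k)\Psi_{T(s)}(Z)\sigma(u_k)^* .
\]
So they define a solution over $\ell^\infty(B(\cK))/c_0(B(\cK))$, and $Z\ge\delta$. We conclude that $\dist(X,j_n(Y_n))\to0$ over $B(\cK)$.

Now let $p=\sum_{k\le m}A^{(k)}b_kA^{(k)*}$, with $b_k\in B(\hb^{\otimes k})$, be a Wick polynomial of degree zero. Since $A^{(m)}=A^{(k)}\sigma^k(A^{(m-k)})$, formula (\ref{An}) gives
\[
p=S^{(m)}\,p[X]\,S^{(m)*},\qquad
p[X]=\sum_{k\le m}D_kb_kD_k^*,\qquad D_k=B_m\,\sigma^k(B_{m-k})^{-1}.
\]
The element $p[X]$ is a norm-continuous function of $X$. By (\ref{cov}), its norm does not change when $X$ is replaced by $\sigma(u)X\sigma(u)^*$. Nor does it change under a unital embedding of the coefficient algebra. Therefore
\[
\|\pi(p)\|=\lim_{n\to\infty}\|p[Y_n]\| .
\]
By (\ref{approx}), the same limit is the norm of $p$ in the quotient $\cO$ of $\cF(T)$. Hence $\|\pi(p)\|\le\|\lambda_0(p)\|$.

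Thus $\lambda_0$ is isometric on the fixed-point algebra of the circle action on $\cW(T)$. It is equivariant, and the conditional expectation onto the fixed-point algebra is faithful. So $\lambda_0$ is faithful, and Theorem~\ref{thm:fock} completes the proof.
\end{proof}

\begin{remark}
The isomorphisms come from classification theory and are not explicit. We make no claim about other components of $\fP$ or $\fN$, if there are any. An explicit form of the hypothesis of Theorem~\ref{thm:fock} is that $T$ can be joined to $0$ by a path of damped operators along which the eigenvalues of all $R_n$ stay bounded away from zero. Indeed, by Proposition~\ref{p:orbit} and induction on $n$, these eigenvalues are then real, and by continuity they are positive.
\end{remark}

\section{The positivity problem}\label{S3}

Let $-\alpha\le T\le\beta$ with $\alpha,\beta\ge0$ and $\alpha+\beta<1$. Induction on $n$ gives
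\begin{equation}\label{box}
1-\frac{\alpha}{1-\beta}\le Y_n\le\frac{1}{1-\beta}.
\end{equation}
So $T$ is uniformly positive, and by continuity $P_n\ge0$ also when $\alpha+\beta=1$. In this section we show that beyond this line there is no effective criterion.

\begin{theorem}\label{thm:undec}
Let $\alpha,\beta>0$ and $\alpha+\beta>1$. There is a number $d$ such that none of the following questions can be decided by an algorithm, for symmetric rational matrices $T$ on $\mathbb{C}^d\otimes\mathbb{C}^d$ with $-\alpha\le T\le\beta$.
\begin{enumerate}
\item Is the Fock inner product positive semidefinite?
\item Does $W(T)$ have a non-zero $*$-representation on an inner product space?
\item Is $W(T)$ a $*$-subalgebra of a $C^*$-algebra?
\item Given that the Fock inner product is positive semidefinite, is its kernel zero?
\end{enumerate}
\end{theorem}
\begin{proof}
Decreasing $\alpha$ and $\beta$, we may assume that they are rational and less than $1$. We use Post's correspondence problem. An instance consists of pairs $(f_p,g_p)$, $p\in\Pi$, of words in the letters $1,2$. A \emph{match} is a non-empty sequence $p_1,\dots,p_l$ with $f_{p_1}\cdots f_{p_l}=g_{p_1}\cdots g_{p_l}$. The existence of a match is undecidable for $|\Pi|=7$ (see \cite{MS}).
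\medskip

\noindent
\textbf{The matrices.}
Let $|f|$ be the length of a word $f$, and let $[f]$ be its value in base $3$. Following the idea of \cite{Pa}, define integer matrices on $\mathbb{R}^3$ by
\[
N_p(x,y,z)=\bigl(3^{|f_p|}x+[f_p]z,\ 3^{|g_p|}y+[g_p]z,\ z\bigr).
\]
Put $\xi_0=(0,0,1)$. The first two coordinates of $N_{p_l}\cdots N_{p_1}\xi_0$ are integers, and they are equal exactly when $p_1,\dots,p_l$ is a match or is empty. The third coordinate is $1$. Fix $\gamma\in\{0,1/2\}$ and put
\[
\varphi(x,y,z)=\gamma z^2-(x-y)^2,\qquad \tau=\beta/3 .
\]

Every positive definite rational quadratic form in three variables is a sum of twelve squares of rational linear forms, which can be found effectively. So we can compute a small rational $\varepsilon>0$ and rational matrices $L_p,L_\star\colon\mathbb{R}^3\to\mathbb{R}^{12}$ with
\[
|L_p\xi|^2=\tau|\xi|^2-(1+\tau)\varepsilon^2|N_p\xi|^2,\qquad
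|L_\star\xi|^2=\tau|\xi|^2+\varepsilon^2\varphi(\xi).
\]
For $v=(\xi,\zeta)\in\mathbb{R}^3\oplus\mathbb{R}^{12}$ put
\[
K_pv=(\varepsilon N_p\xi,L_p\xi),\qquad K_\star v=L_\star\xi,\qquad
E(v)=(1+\tau)|\xi|^2+|\zeta|^2 .
\]
Then
\begin{equation}\label{tele}
E(v)=|v|^2+E(K_pv),\qquad E(v)+\varepsilon^2\varphi(\xi)=|v|^2+|K_\star v|^2 .
\end{equation}
The squared Hilbert--Schmidt norms of $K_p$ and $K_\star$ are at most $3\tau=\beta$.
\medskip

\noindent
\textbf{The operator $T$.}
Since $1-\beta<\alpha$, we can fix $m\ge2$ such that
\[
\alpha_0=\bigl(1+\beta+\dots+\beta^{m-1}+\tau\beta^{m-1}\bigr)^{-1}\le\alpha .
\]
Let $\hb=\bigoplus_b\hb_b$, where the label $b$ runs over $0,1,\dots,m$, the elements of $\Pi$, and $\star$. Take $\hb_0=\dots=\hb_m=\mathbb{C}$, $\hb_p=\mathbb{C}^3\oplus\mathbb{C}^{12}$ and $\hb_\star=\mathbb{C}^{12}$. The dimension of $\hb$ does not depend on the instance. On $\hb_b\otimes\hb_{b'}$ let $T$ be
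\[
t_{bb'}\,|\omega_{bb'}\rangle\langle\omega_{bb'}|,\qquad
\omega_{bb'}=\sum_ie_i\otimes K_{bb'}e_i ,
\]
where $(e_i)$ is the standard basis of $\hb_b$. The numbers $t_{bb'}$ and the real matrices $K_{bb'}\colon\hb_b\to\hb_{b'}$ are as follows, with $v_0=(\xi_0,0)$:
\[
\begin{array}{c|ccccc}
(b,b')&(0,1)&(j,j+1),\ 1\le j<m&(m,p)&(p',p)&(p,\star)\\ \hline
t_{bb'}&-\alpha_0&\beta&1&1&1\\
K_{bb'}&1&1&1\mapsto K_pv_0&K_p&K_\star
\end{array}
\]
For all other pairs both are zero. Then $T$ is rational and $-\alpha\le T\le\beta$.
\medskip

\noindent
\textbf{The Fock inner product.}
The operators $R_n$ and $P_n$ preserve each subspace $\hb_{b_1}\otimes\dots\otimes\hb_{b_n}$. Since $t_{b0}=0$ for all $b$, on such a subspace $P_n$ is a tensor product over the pieces obtained by cutting the word $b_1\cdots b_n$ before each letter $0$.

On $\bigoplus_{b\ne0}\hb_b$ we have $T\ge0$, so $Y_n\ge1$. Thus $P_n$ is positive definite on words without the letter $0$. Let $w$ be such a word. On the word $0w$ we have $P_n=(1\otimes P_{n-1})R_n$ with $P_{n-1}>0$. So the eigenvalues of $R_n$ there are real and have the same signs as those of $P_n$. It remains to compute them.

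For a word $b_1\cdots b_n$ and a real vector $w_1\in\hb_{b_1}$, put $w_{i+1}=K_{b_ib_{i+1}}w_i$ and $t_i=t_{b_ib_{i+1}}$. Taking the matrix element in the first tensor factor, we get
\[
\langle w_1|R_n|w_1\rangle=|w_1|^2+t_1\bigl(|w_2\rangle\langle w_2|\otimes1\bigr)R_{n-1}.
\]
If $w_2\ne0$, the operator $(|w_2\rangle\langle w_2|\otimes1)R_{n-1}$ is block triangular, with diagonal blocks $\langle w_2|R_{n-1}|w_2\rangle$ and possibly $0$. By induction, the eigenvalues of $\langle w_1|R_n|w_1\rangle$ are among the sums
\begin{equation}\label{sums}
\sum_{i\le k}t_1\cdots t_{i-1}|w_i|^2,\qquad k\le n,
\end{equation}
and the sum with $k=n$ always occurs.

Take $b_1=0$ and $w_1=1$. The sums for the words $0\,1\cdots j$ with $j\le m$ are positive. By (\ref{tele}) and the choice of $\alpha_0$, the sum for the word $0\,1\cdots m\,p_1\cdots p_l$ equals
\[
\alpha_0\beta^{m-1}\,\tau\,\varepsilon^{2l}\,|N_{p_l}\cdots N_{p_1}\xi_0|^2>0 .
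\]
For the word $0\,1\cdots m\,p_1\cdots p_l\,\star$, with $l\ge1$, it equals
\begin{equation}\label{last}
-\alpha_0\beta^{m-1}\,\varepsilon^{2l+2}\,\varphi(N_{p_l}\cdots N_{p_1}\xi_0).
\end{equation}
Any other word beginning with $0$ gives the same sum as one of its initial segments of these types.

If $\gamma=0$, then (\ref{last}) is non-negative, and it vanishes exactly for the matches. So the Fock inner product is positive semidefinite, and its kernel is zero if and only if there is no match. This settles (4).

If $\gamma=1/2$, then (\ref{last}) is negative for matches and positive otherwise. This settles (1).
\medskip

\noindent
\textbf{Other representations.}
Let $\gamma=1/2$. If there is no match, all $P_n$ are positive definite. The Fock representation is then bounded, since $\|T\|<1$. It is also faithful on $W(T)$. Indeed, take a non-zero Wick polynomial, and let $k$ be the least number of annihilators in its monomials. On $\hb^{\otimes k}$ the monomials with more annihilators vanish. The sum of the others does not vanish there, because the Fock inner product is nondegenerate.

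Now suppose that there is a match, and that $W(T)$ has a non-zero $*$-representation on an inner product space. For a real vector $w=\sum w^ie_i\in\hb_b$ put $a(w)=\sum w^ia_i$. The relations give
\[
a(w)^*a(w)=|w|^2+\sum_{b'}t_{bb'}\,a(K_{bb'}w)\,a(K_{bb'}w)^* .
\]
For $b=0$ this shows that the generator $a_1$ with label $1$ is bounded, with $\alpha_0\|a_1\|^2\le1$. For $b\ne0$ it shows that
\[
\|a(w)\|^2\ge|w|^2+t_{bb'}\|a(K_{bb'}w)\|^2\quad\text{for each }b' .
\]
Iterating this along the word of a match, we find that $1-\alpha_0\|a_1\|^2$ is at most the negative number (\ref{last}). This contradiction settles (2) and (3).
\end{proof}

\begin{remark}
For braided contractions, a non-zero kernel of the Fock inner product appears already in degree two \cite{JPS}. By part (4), without the braid condition the first degree in which it appears is not bounded by any computable function of $T$.
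\end{remark}

\section{Corollaries and examples}\label{S4}

We collect some classes of operators to which Theorem~\ref{thm:univ} applies.

\begin{proposition}\label{p:classes}
In each of the following cases $\cW(T)\cong\cE_d$, and the Fock representation of $\cW(T)$ is faithful.
\begin{enumerate}
\item $-\alpha\le T\le\beta$, where $\alpha,\beta\ge0$ and $\alpha+\beta<1$. This includes $\|T\|<1/2$ and $-1<T\le0$.
\item $T\ge0$, and $T$ is damped.
\item $T$ is damped, and for each $s\in[0,1]$ the operators $R_n$ formed with $sT$ have uniformly bounded inverses.
\item $T$ lies in a certain open set that contains all braided operators of norm less than $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
In the first three cases we check that $sT\in\fN$ for $0\le s\le1$. In case (1), formula (\ref{rel}) gives $\|A^*A\|\le1+\beta\|A^*A\|$, so $A^*A$ satisfies the bounds in (\ref{box}). In case (2), $A^*A\ge1$. Case (3) is Proposition~\ref{p:spec} with $\lambda=0$.

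Since $\fN_0$ is open, for (4) it is enough to verify (3) for braided $T$ with $q=\|T\|<1$. We use a known identity (see \cite{Za}, \cite{Bo}). Put $C_n=T_1\cdots T_n$. The braid relations give $T_kC_n=C_nT_{k-1}$ for $2\le k\le n$, and hence
\[
R_{n+1}(1-C_n)=(1-T_1C_n)R_n .
\]
Therefore $\|R_n^{-1}\|\le\prod_{k\ge1}(1+q^k)(1-q^{k+1})^{-1}$. The same applies to $sT$.
\end{proof}

Part (4) contains the stability conjecture for braided operators, as it is stated in \cite{Ku}. It also shows that the conclusion persists under small perturbations that destroy the braid relation.

\begin{example}
Let $\alpha>0$, $\beta\ge0$ and $\alpha+\beta=1$. Consider the relations
\begin{align*}
a_1^*a_1&=1+\beta a_1a_1^*,\\
a_i^*a_i&=1-\alpha a_1a_1^*,\quad i\ge2,\\
a_i^*a_j&=0,\quad i\ne j .
\end{align*}
The operator $T$ is diagonal, with eigenvalues $\beta$, $-\alpha$ and $0$. Setting $a_1=\alpha^{-1/2}$ and $a_i=0$ for $i\ge2$ defines a character. The algebra $\cE_d$ has no characters, so $\cW(T)\not\cong\cE_d$. Thus the inequality in Proposition~\ref{p:classes}(1) cannot be weakened. In particular, $1/2$ is the exact radius of the largest ball about $0$ in which stability holds.
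\end{example}

Uniform positivity can also hold far outside the unit ball.

\begin{example}
Consider the relations of Temperley--Lieb type
\[
a_i^*a_j=\delta_{ij}1+q\,a_ia_j^*,\qquad q\in\mathbb{R}.
\]
Here $T=q\,|\omega\rangle\langle\omega|$ with $\omega=\sum e_i\otimes e_i$. This operator is not braided for $q\ne0$. We have $\|T\|=d|q|$ and $\|T_1\cdots T_n\|=d|q|^n$. By parts (1) and (2) of Proposition~\ref{p:classes},
\[
\cW(T)\cong\cE_d\qquad\text{for }-1/d<q<1 .
\]
This is the whole range in which the Fock representation is bounded and its inner product is positive definite. Indeed, for $q\le-1/d$ the operator $P_2=1+T$ is not positive definite. For $q\ge0$ every solution over a non-zero algebra satisfies $\|A^*A\|=1+qd+q^2\|A^*A\|$, which is impossible when $q\ge1$.
\end{example}

\end{document}
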